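\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Theta functions and quaternionic reflection arrangements]{Theta functions and the cohomology of quaternionic reflection arrangements}
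\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffeth and Guevara found that the Poincar\'e polynomial of the hyperplane complement of a quaternionic reflection group almost always splits into linear factors, and asked why. For groups defined over a rational quaternion algebra with one ramified prime we give a uniform source of linear factors: the vanishing of anti-invariant theta functions of small level on a supersingular abelian variety. With short supplementary arguments, this accounts for every linear factor of the Poincar\'e polynomial and of the codimension generating function for six of the seven exceptional groups of rank at least three. We also extend their computation to all restrictions of quaternionic reflection arrangements, and prove that the Poincar\'e polynomial of every proper restriction of an irreducible one splits completely.
\end{abstract}

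\maketitle

\section{Introduction}

\subsection{Reflection groups and their polynomials}
Invariant theory attaches to a complex reflection group two lists of integers, the exponents $e_i$ and the coexponents $f_i$. They solve two counting problems. The codimensions of the fixed spaces of the group elements have generating function $\prod(1+e_it)$ \cite{ShTo}, and the complement of the reflecting hyperplanes has Poincar\'e polynomial $\prod(1+f_it)$ \cite{OrSo1}. Over the quaternions this invariant theory is lost, but both problems remain. Let $W$ be a finite reflection group acting on a right $\HH$-vector space $V$ of dimension $n$, with hyperplane complement $V^\circ$, and put
$$p_W(t)=\sum_d \mathrm{rk}\,H^{3d}(V^\circ,\ZZ)\,t^d \quad\text{and}\quad c_W(t)=\sum_{w\in W}t^{\,n-\dim V^w}.$$

Griffeth and Guevara \cite[Theorem 1.1]{GrGu} computed these polynomials using Cohen's classification \cite{Coh}. For the infinite family $W_n(\Gamma,\Delta)$, a tower of fibrations shows that $p_W$ splits into linear factors. For the seven exceptional groups of rank at least $3$, of types $Q$, $R$, $S_1$, $S_2$, $S_3$, $T$ and $U$, they enumerated the flats. It emerged that $p_W$ splits in every case except $S_2$, $S_3$ and $T$, where one quadratic factor survives, and that $c_W$ has a linear factor in types $S_1$, $S_2$, $S_3$ and $T$. They asked for a structural explanation, as did Giordani, R\"ohrle and Schmitt \cite{GRS}. Here we give one under a rationality hypothesis, and we show that the splitting extends to all proper restrictions with no hypothesis at all.

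\subsection{Rational groups and good primes}
For a prime $p$, let $B_p\subseteq\HH$ be the quaternion algebra over $\QQ$ ramified exactly at $p$ and $\infty$. We call $W$ \emph{$p$-rational} if it is conjugate to a subgroup of $\mathrm{GL}_n(B_p)$. Weyl groups are $p$-rational for all $p$. Type $Q$ is $3$-rational, and types $S_1$, $S_2$, $S_3$ and $U$ are $2$-rational.

Write $V_\CC$ for $V$ regarded as a complex representation of dimension $2n$. If $W$ is $p$-rational then $V_\CC$ has rational character. The product $\delta(w)=\prod(1-\lambda)$, taken over the eigenvalues $\lambda\neq1$ of $w$ on $V_\CC$, is then a positive integer whose prime factors divide $|W|$. A prime $\ell\nmid 2p$ is \emph{good} if $\ell\nmid|W|$, or if $V_\CC$ is irreducible and $\ell\nmid |W|/2n$. A \emph{sign character} is a homomorphism $\sgn:W\to\{\pm1\}$ taking every reflection to $-1$.

\subsection{Linear factors}
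In our main theorem $\leg{\cdot}{q}$ is the Jacobi symbol.

\begin{theorem}\label{main}
Let $W$ be an irreducible $p$-rational quaternionic reflection group of rank $n\geq2$. Let $\cS$ be a conjugacy class of reflections of order two, and put $k=2|\cS|/n$.
\begin{itemize}
\item[(a)] If $r$ is a product of good primes and $r^2<k$, then $1+r^2t$ divides $p_W(t)$.
\item[(b)] Let $q<k$ be a positive integer prime to $2p|W|$. If $q\equiv3\pmod 4$, then
$$\sum_{w\in W}\leg{\delta(w)}{q}(-q)^{\dim V^w}=0.$$
If $q\equiv1\pmod4$ and $W$ has a sign character, then
$$\sum_{w\in W}\sgn(w)\leg{\delta(w)}{q}q^{\dim V^w}=0.$$
\item[(c)] Suppose in (b) that $\leg{\delta(w)}{q}=1$ for all $w$, as happens if $\leg{\ell}{q}=1$ for all primes $\ell$ dividing $|W|$. Then $1+qt$ divides $c_W(t)$ in the first case and $p_W(t)$ in the second.
\end{itemize}
\end{theorem}

When all reflections lie in $\cS$, the number $k$ is the Coxeter number of \cite{CaGr}. For a simply laced Weyl group we recover the fact that every positive integer prime to $|W|$ and smaller than the Coxeter number is an exponent. The bound cannot be relaxed to allow $q=k+1$: in type $E_6$ we have $k=12$, and $13$ is not an exponent. The proof is uniform, except that we quote the theorem of Bellamy, Schmitt and Thiel on parabolic subgroups, whose proof in \cite{BST} is case by case.

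\begin{corollary}\label{factors}
For each group in Table \ref{tab1}, the listed factors $1+bt$ of $p_W(t)$ and $c_W(t)$ can be obtained without enumerating flats. They are all the linear factors that these polynomials have.
\end{corollary}

\begin{table}[h]
\caption{Linear factors for groups with $N$ reflections}\label{tab1}
\centering
\begin{tabular}{l c l c c l c}
\hline\hline
Type & $p$ & $|W|$ & $N$ & $k$ & $b$ for $p_W$ & $b$ for $c_W$\\
\hline
$Q$ & $3$ & $2^6\cdot3^3\cdot7$ & $63$ & $42$ & $1,25,37$ & --\\
$R$ & -- & $2^8\cdot3^3\cdot5^2\cdot7$ & $315$ & $210$ & $1,121,193$ & --\\
$S_1$ & $2$ & $2^8\cdot3^3$ & $36$ & $18$ & $1,9,13,13$ & $11$\\
$S_2$ & $2$ & $2^{10}\cdot3^4$ & $72$ & $36$ & $1,25$ & $23$\\
$S_3$ & $2$ & $2^{13}\cdot3^4\cdot5$ & $180$ & $90$ & $1,49$ & $71$\\
$U$ & $2$ & $2^{11}\cdot3^5\cdot5\cdot11$ & $165$ & $66$ & $1,25,37,49,53$ & --\\
\hline
\end{tabular}
\end{table}

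The entries $121$ and $9$ come from counting points over finite fields. When $p_W$ splits, its last factor comes from the fact that the $b$'s sum to $N$. The other entries come from Theorem \ref{main}. Types $R$ and $T$ require $\sqrt5$, so the theorem does not apply to them. We do not explain the factors $1+61t$ of $p_W$ and $1+59t$ of $c_W$ in type $T$.

\subsection{Restrictions}
For a flat $X\subseteq V$, let $p^X(t)$ be the Poincar\'e polynomial, normalized as above, of the complement in $X$ of the reflecting hyperplanes that do not contain $X$. The theorem of \cite{GrGu} computes $p^V=p_W$. We treat all other flats, and find no further exceptions to the splitting.

\begin{theorem}\label{restrictions}
Let $W$ be any irreducible quaternionic reflection group and let $X$ be a nonzero flat. Unless $X=V$ and $W$ has type $S_2$, $S_3$ or $T$, there are positive integers $b_i$ with
$$p^X(t)=\prod_{i=1}^{\dim X}(1+b_it).$$
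For $W_n(\Gamma,\Delta)$ with $\Gamma$ non-abelian, $b_i=1+(i-1)|\Gamma|$. For the exceptional groups of rank at least $3$, the $b_i$ are given in Table \ref{tab2}.
\end{theorem}

\begin{table}[h]
\caption{Restrictions to proper flats of dimension at least $2$}\label{tab2}
\centering
\begin{tabular}{l l r l | l l r l}
\hline\hline
$W$ & $W_X$ & Flats & $b_i$ & $W$ & $W_X$ & Flats & $b_i$\\
\hline
$Q$ & $A_1$ & 63 & $1,21$ & $T$ & $A_1$ & 180 & $1,41,49$\\
$R$ & $A_1$ & 315 & $1,105$ & & $A_1^2$ & 1350 & $1,41$\\
$S_1$ & $A_1$ & 36 & $1,9,9$ & & $A_2'$ & 600 & $1,31$\\
 & $A_1^2$ & 54 & $1,9$ & & $A_2''$ & 3600 & $1,30$\\
 & $A_2$ & 192 & $1,6$ & & $G(5,5,2)$ & 216 & $1,21$\\
$S_2$ & $A_1$ & 72 & $1,17,19$ & $U$ & $A_1$ & 165 & $1,25,37,37$\\
 & $A_1^2$ & 216 & $1,17$ & & $A_1^2$ & 2970 & $1,25,33$\\
 & $B_2$ & 54 & $1,9$ & & $A_2$ & 3520 & $1,22,25$\\
 & $A_2'$ & 96 & $1,13$ & & $A_1^3$ & 2970 & $1,25$\\
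 & $A_2''$ & 576 & $1,12$ & & $A_2\times A_1$ & 31680 & $1,22$\\
$S_3$ & $A_1$ & 180 & $1,41,49$ & & $A_3$ & 23760 & $1,17$\\
 & $A_1^2$ & 2160 & $1,41$ & & $G(3,3,3)$ & 3520 & $1,13$\\
 & $A_2$ & 3840 & $1,31$ & & & & \\
 & $W_2(Q_8,\pm1)$ & 54 & $1,9$ & & & & \\
\hline
\end{tabular}
\end{table}

In the table $W_X$ is the pointwise stabilizer of $X$. An $A_2$ is marked $A_2'$ if some root line is orthogonal to its roots, and $A_2''$ if none is.

\subsection{Earlier work and the plan of the proof}
An anti-invariant theta function for a Weyl group vanishes on every mirror, so its level cannot be small. This observation is classical \cite{Loo,BeSc}. It does not apply to a quaternionic group over $\CC$, where the mirrors have codimension two. On a power of a supersingular elliptic curve, however, they become divisors. We owe this setting to Rains \cite{Rai}, who studied the quotients of supersingular abelian varieties by quaternionic reflection groups, and used Weil representations to bound dimensions of spaces of invariants from below. Our contribution is the uniform vanishing statement of Proposition \ref{vanishing}, valid even when $p=2$, and its consequences for $p_W$ and $c_W$.

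For Weyl groups, the characters $q^{\dim V^w}$ were studied by Haiman \cite{Hai} and Sommers \cite{Som}. The absence of regular orbits on small modules, which appears in Section \ref{exceptional}, is familiar from work on the $k(GV)$ problem \cite{Goo}. Theorem \ref{restrictions} is the quaternionic analogue of a theorem of Orlik and Solomon \cite{OrSo2}. Its proof uses the census of flats in \cite{GrGu}; see also \cite{RoSc} for the parabolic subgroups.

Section \ref{prelim} collects combinatorial facts. Sections \ref{variety}--\ref{weil} prove Theorem \ref{main}. Section \ref{exceptional} proves Corollary \ref{factors}, and Section \ref{restr} proves Theorem \ref{restrictions}.

\section{Combinatorial preliminaries}\label{prelim}

\subsection{Setup}
A \emph{flat} is an intersection of reflecting hyperplanes, and $\mu$ is the M\"obius function of the lattice of flats ordered by reverse inclusion. Put
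$$\chi^X(t)=\sum_{Y\subseteq X}\mu(X,Y)\,t^{\dim Y}\quad\text{and}\quad\chi_W=\chi^V.$$
By \cite[\S2]{GrGu} we have $\chi^X(t)=t^{\dim X}p^X(-1/t)$, so factors $1+bt$ of $p^X$ correspond to roots $b$ of $\chi^X$. M\"obius inversion gives
\begin{equation}\label{sum}
\sum_{Y\subseteq X}\chi^Y(t)=t^{\dim X}.
\end{equation}

By \cite[Theorem 1.1]{BST}, the pointwise stabilizer of any subset of $V$ is generated by reflections. Hence $V^H$ is a flat for every subgroup $H$ of $W$, and \eqref{sum} gives $t^{\dim V^w}=\sum_{X:\,w\in W_X}\chi^X(t)$. A sign character is nontrivial on $W_X$ unless $X=V$. Therefore, when one exists,
\begin{equation}\label{sign}
\chi_W(t)=\sum_{w\in W}\sgn(w)\,t^{\dim V^w}.
\end{equation}

\subsection{Two counting lemmas}

\begin{lemma}\label{free}
Let $r\geq1$. For each prime $\ell\mid r$, let $T_\ell$ be a finitely generated projective $\ZZ_\ell W$-module such that $T_\ell^H$ has rank $2\dim V^H$ for all $H\leq W$. Put $K=\prod_\ell T_\ell/rT_\ell$. Then $|K^H|=r^{2\dim V^H}$ for all $H$, and exactly $\chi_W(r^2)$ points of $K$ have trivial stabilizer.
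\end{lemma}
\begin{proof}
Projectivity gives $H^1(H,T_\ell)=0$, so $K^H=\prod_\ell T_\ell^H/rT_\ell^H$. Suppose $H$ is the stabilizer of a point, and put $X=V^H$. The groups $K^{W_X}\subseteq K^H$ have the same order, so they coincide and $H=W_X$. Thus $r^{2\dim X}$ is the sum, over flats $Y\subseteq X$, of the number of points with stabilizer $W_Y$. By \eqref{sum} that number is $\chi^Y(r^2)$.
\end{proof}

\begin{lemma}\label{union}
In a set of size $q^n$, consider $N$ subsets of size $q^{n-1}$, any two of which meet in $q^{n-2}$ points. At most $q^n(q-1)/(N+q-1)$ points lie in none of them.
\end{lemma}
\begin{proof}
Let $z(x)$ be the number of subsets containing $x$. Then $\sum z=Nq^{n-1}$ and $\sum z^2=N(N+q-1)q^{n-2}$. By the Cauchy--Schwarz inequality, $z$ is nonzero at no fewer than $q^nN/(N+q-1)$ points.
\end{proof}

\section{The abelian variety attached to $W$}\label{variety}

\subsection{The root lattice}
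In this section and the next two, $W$, $\cS$ and $k$ are as in Theorem \ref{main}, and $B=B_p$. Write $V=V_B\otimes_\QQ\RR$ with $V_B\cong B^n$ stable under $W$. Averaging gives an invariant positive definite Hermitian form $(\cdot,\cdot)$ on $V_B$, which we take to be linear in the second variable.

The operator $\sum_{s\in\cS}(1-s)$ is self-adjoint and commutes with $W$, so by irreducibility it is a real scalar. Comparing traces gives
\begin{equation}\label{frame}
\sum_{s\in\cS}(1-s)=k.
\end{equation}

\begin{lemma}\label{lattice}
After rescaling the form, there are a maximal order $\cO\subseteq B$, a $W$-stable free $\cO$-lattice $\Lambda\subseteq V_B$ of rank $n$, and vectors $\alpha_s\in\Lambda$ for $s\in\cS$, such that $(\Lambda,\Lambda)\subseteq\cO$, each $\alpha_s\cO$ is a direct summand of $\Lambda$, and
$$(\alpha_s,\alpha_s)=2,\qquad s(x)=x-\alpha_s(\alpha_s,x).$$
\end{lemma}
\begin{proof}
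Fix $s\in\cS$ and a nonzero $\alpha\in V_B$ with $s\alpha=-\alpha$. Rescale the form so that $(\alpha,\alpha)=2$. Let $\Lambda_0$ be a $W$-stable lattice over some maximal order, and write $\Lambda_0\cap\alpha B=\alpha I$. The left order $\cO$ of $I$ is maximal, and $\Lambda_1=\Lambda_0I^{-1}$ is a $W$-stable $\cO$-lattice with $\Lambda_1\cap\alpha B=\alpha\cO$. For $x\in\Lambda_1$ we have $\alpha(\alpha,x)=x-s(x)\in\Lambda_1$, so $(\alpha,x)\in\cO$.

Let $\Lambda\subseteq\Lambda_1$ be the $\cO$-span of $W\alpha$, and choose the $\alpha_s$ in $W\alpha$. The form is $\cO$-valued on $\Lambda$, which has rank $n$ by irreducibility. The quotient $\Lambda/\alpha\cO$ is torsion free, hence projective over the maximal order $\cO$. Finally, every $\cO$-lattice of rank at least $2$ is free by Eichler's theorem (see \cite[\S2]{IKO}).
\end{proof}

\subsection{The variety and its polarization}
Let $F$ be an algebraic closure of the field with $p$ elements. By Deuring's theorem there is a supersingular elliptic curve $E$ over $F$ with $\mathrm{End}(E)=\cO$ \cite[Chapter 42]{Voi}. Choose a basis of $\Lambda$, with Gram matrix $G$. Then $W\subseteq\mathrm{GL}_n(\cO)$ acts on $A=E^n$.

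We identify $E$ with its dual using the divisor $[0]$, and $A$ with its dual accordingly. The map $L\mapsto\phi_L$ then identifies the N\'eron--Severi group of $A$ with the Hermitian matrices over $\cO$, and ample classes with positive definite matrices \cite[\S2]{IKO}. Fix a symmetric ample line bundle $L$ with $\phi_L=G$. Its class is $W$-invariant. The bundle itself need not be, and we will not assume that it is.

For $s\in\cS$, the column $\alpha_s$ and the row $\overline{\alpha}_s^{\,T}G$ define homomorphisms $\iota_s:E\to A$ and $\pi_s:A\to E$. They satisfy
\begin{equation}\label{maps}
\pi_s=\widehat{\iota}_s\,\phi_L,\qquad \pi_s\iota_s=2,\qquad s=1-\iota_s\pi_s.
\end{equation}
In particular $\iota_s^*L$ has degree $2$. By Lemma \ref{lattice}, $\iota_s$ is the inclusion of a direct factor of $A$.

\subsection{Torsion points}
For $\ell\neq p$, the Tate module $T_\ell A$ has the same character as $V_\CC$. If $\ell$ is good it is a projective $\ZZ_\ell W$-module. This is clear when $\ell\nmid|W|$, and otherwise it is the standard property of a character of defect zero \cite[\S16.4]{Ser}. So Lemma \ref{free} applies to $A[r]$ whenever $r$ is a product of good primes.

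For $\ell$ good, $\phi_L$ is injective on $A[\ell]$. Indeed, by \eqref{maps} a point of the kernel is fixed by all of $\cS$. By \eqref{frame} no nonzero vector of $V$ is fixed by all of $\cS$, so the point is zero by Lemma \ref{free}.

\section{Theta functions}\label{theta}

\subsection{The Heisenberg algebra}
Let $q$ be a product of good primes; in particular $q$ is odd. We recall the theta group of $L^q$ from \cite[\S23]{Mum}. Each translation by $x\in A[q]$ lifts to an automorphism of the total space of $L^q$, uniquely up to $F^\times$. The commutator of lifts of $x$ and $y$ is $e(x,y)=e_q(x,\phi_Ly)$, where $e_q$ is the Weil pairing. This alternating form on $A[q]$ is $W$-invariant, and it is nondegenerate by the preceding paragraph.

Since $L$ is symmetric, $-1$ lifts to an automorphism $\rho$ of $L^q$. Since $q$ is odd, each $x\in A[q]$ has a unique lift $\hat x$ with
\begin{equation}\label{lift}
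\hat x^q=1\quad\text{and}\quad\rho\hat x\rho^{-1}=\hat x^{-1}.
\end{equation}
These lifts satisfy $\hat x\hat y=e(x,y)^{1/2}\,\widehat{x+y}$, where the square root is taken among the $q$th roots of unity. Let $\cE$ be the algebra with basis $\{\hat x\}$ and this multiplication. It acts on $H^0(A,L^q)$.

The algebra $\cE$ is the full matrix algebra of a module $M$ of dimension $q^n$. Given a symplectic basis of $A[q]$, we may realize $M$ as the space of functions on $(\ZZ/q)^n$, with
\begin{equation}\label{model}
\widehat{(a,b)}f(z)=\zeta^{\,b\cdot(z+a/2)}f(z+a)
\end{equation}
for a primitive $q$th root of unity $\zeta$. The same formulas define $\cE$ and $M$ over $\CC$, and over the ring $\mathfrak{o}$ of Witt vectors of $F$. In each case $M$ is independent of the basis up to isomorphism. An \emph{intertwiner} for $w\in W$ is an automorphism of $M$ that conjugates each $\hat x$ to $\widehat{wx}$. Over a field it exists and is unique up to a scalar.

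\subsection{The operators $P_s$}
By \eqref{maps}, $A[q]$ is the orthogonal direct sum of $\iota_sE[q]$ and the kernel of $\pi_s$, and $s$ acts on these summands by $-1$ and $1$. Put
$$P_s=\frac1q\sum_{x\in\iota_sE[q]}\hat x\ \in\cE.$$
Choose a symplectic basis adapted to the decomposition. Summing \eqref{model} gives
\begin{equation}\label{parity}
P_sf(z_1,z_2,\dots,z_n)=f(-z_1,z_2,\dots,z_n).
\end{equation}
So $P_s$ is an intertwiner for $s$. It is a permutation matrix of order at most two and trace $q^{n-1}$.

\begin{lemma}\label{mirror}
For each $s\in\cS$ there is a point $c\in E$ such that every section in $(1-P_s)H^0(A,L^q)$ vanishes on the divisor $D_s=\pi_s^*[c]$.
\end{lemma}
\begin{proof}
Write $\iota=\iota_s$, $\pi=\pi_s$, and $\iota^*L\cong\cO_E([0]+[c])$. Since $L$ is symmetric, $2c=0$. We will show that $P_s$ is induced by an involution of $A$ with fixed scheme $D_s$.

Let $g:A\to A/\iota E$ be the projection. The bundle $L$ has degree $2$ on its fibers, so it defines a morphism $\varphi:A\to\PP(g_*L)$ with $L=\varphi^*\cO(1)$. On each fiber $\varphi$ is a double cover of $\PP^1$. By \eqref{maps}, the pullback of $L$ along $E\to A$, $u\mapsto y+\iota u$, is $\cO_E([0]+[c-\pi y])$. The involution of the double cover is therefore
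$$\sigma(y)=y+\iota(c-\pi y)=s(y)+\iota c.$$
Since $\iota$ is a closed immersion, the fixed scheme of $\sigma$ is $D_s$.

As $\varphi\sigma=\varphi$, the involution $\sigma$ has a canonical lift $\tilde\sigma$ to $L^q$, which fixes local sections pulled back along $\varphi$. In a local trivialization by such a section, $1-\tilde\sigma$ sends a function $h$ to $h-h\circ\sigma$, which lies in the ideal of the fixed scheme. So sections in the image of $1-\tilde\sigma$ vanish on $D_s$, with multiplicities.

It remains to prove that $\tilde\sigma=P_s$ on $H^0(A,L^q)$. Since $2c=0$, the map $\sigma$ commutes with $-1$, so $\tilde\sigma$ commutes with $\rho$ up to a scalar. By the uniqueness in \eqref{lift}, $\tilde\sigma\hat x\tilde\sigma^{-1}=\widehat{sx}$.

Let $C$ be a fiber of $g$. Both $\tilde\sigma$ and the elements $\hat x$ with $x\in\iota E[q]$ act on the $2q$-dimensional space $H^0(C,L^q)$. These $\hat x$ span a matrix algebra whose simple module $M_1$ has dimension $q$. Hence $H^0(C,L^q)=M_1\otimes M_2$ with $\dim M_2=2$. The operators $\tilde\sigma$ and $P_s$ induce the same automorphism of this matrix algebra, so $\tilde\sigma=P_s\otimes\tau$ with $\tau^2=1$.

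By \eqref{parity}, $M_1$ is the sum of one trivial representation and $(q-1)/2$ regular representations of the group of order two. Thus in every characteristic the fixed space of $\tilde\sigma$ has dimension $q-1+\dim M_2^\tau$. This fixed space contains $H^0(\PP^1,\cO(q))$, which has dimension $q+1$. So $\tau=1$. We conclude that $\tilde\sigma$ and $P_s$ agree on every fiber, and hence on $A$.
\end{proof}

\subsection{The vanishing statement}

\begin{proposition}\label{vanishing}
Let $q<k$ be a product of good primes.
\begin{itemize}
\item[(a)] Over $F$ we have $\bigcap_{s\in\cS}(1-P_s)M=0$.
\item[(b)] Over $\CC$, no nonzero $v\in M$ satisfies $P_sv=-v$ for all $s\in\cS$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Since $L$ is ample, $H^0(A,L^q)$ is nonzero and so contains a copy of $M$. By Lemma \ref{mirror}, a nonzero vector in the intersection gives a nonzero section $f$ of $L^q$ vanishing on every $D_s$. The components of $D_s$ are translates of the reduced identity component of $\ker\pi_s$. This abelian subvariety determines the hyperplane $V^s$, and hence $s$. So distinct $D_s$ have no common component, and $\mathrm{div}(f)-\sum D_s$ is effective.

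The class of $D_s$ is $\widehat{\pi}_s\pi_s=G(1-s)$. By \eqref{frame}, the class of $\mathrm{div}(f)-\sum D_s$ is therefore $(q-k)G$. Intersecting with $L^{n-1}$ gives $q\geq k$, a contradiction.

(b) The equations $P_sv=-v$ are defined over $\QQ(\zeta)$. If they have a nonzero complex solution, they have a solution $v$ over $\mathfrak{o}$ that is not divisible by $p$. For each $s$, equation \eqref{parity} provides an $\mathfrak{o}$-basis of $M$ permuted by $P_s$. In this basis $v$ has coefficient zero on each fixed basis vector, and opposite coefficients on each pair of interchanged basis vectors. So $v\in(1-P_s)M$ over $\mathfrak{o}$. Reducing modulo $p$ contradicts (a).
\end{proof}

\section{Weil representations and the proof of Theorem \ref{main}}\label{weil}

\subsection{A decomposition of $M$}\label{decomposition}
Write $q=q_0r^2$ with $q_0$ squarefree, and work over $F$ or $\CC$. The subgroup $I=A[r]$ of $A[q]$ is isotropic, with $I^\perp=A[q_0r]$ and $I^\perp/I\cong A[q_0]$. The characters of $I$ are indexed by $A[q]/I^\perp\cong A[r]$. Decomposing $M$ under the commuting operators $\hat x$ for $x\in I$ gives
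$$M=\bigoplus_{\eta\in A[r]}M_\eta,$$
where $M_\eta=\hat xM_0$ for any $x\in A[q]$ representing $\eta$. The space $M_0$ is the simple module for the Heisenberg algebra of $I^\perp/I$.

An intertwiner for $w$ maps $M_\eta$ to $M_{w\eta}$, and restricts to an intertwiner on $M_0$. By uniqueness up to scalars, any representation of $W$ on $M_0$ by intertwiners extends uniquely to a representation $\omega$ on $M$ by intertwiners.

\subsection{Proof of part (a)}
Take $q=r^2$ and work over $F$. Then $M_0$ is a line, and we let $W$ act trivially on it. In the model \eqref{model} it is spanned by the indicator function of $r(\ZZ/q)^n$. So $\omega(s)=P_s$ by \eqref{parity}.

Let $\varepsilon:W\to F^\times$ be the determinant on the tangent space of $A$ at $0$. By \eqref{maps}, $\varepsilon(s)=1-2=-1$ for $s\in\cS$. Suppose that $\chi_W(r^2)\neq0$. By Lemma \ref{free} some $\eta\in A[r]$ has trivial stabilizer. For $0\neq m\in M_\eta$ the vector
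$$v=\sum_{w\in W}\varepsilon(w)\,\omega(w)m$$
is nonzero, because its terms lie in distinct summands. Pairing $w$ with $sw$ shows that $v\in(1-P_s)M$ for every $s\in\cS$. This contradicts Proposition \ref{vanishing}(a). \qed

\subsection{Proof of parts (b) and (c)}
We work over $\CC$. For an odd prime $\ell$, the symplectic group of a symplectic space over $\ZZ/\ell$ acts on the corresponding simple module by intertwiners. This is the Weil representation. By \cite[Theorem 1A]{Tho}, if $g$ is semisimple and $Y=\mathrm{im}(1-g)$ has dimension $2d$, then the trace of $g$ is
$$\leg{(-1)^d\det(1-g\,|\,Y)}{\ell}\,\ell^{\frac12\dim\ker(1-g)}.$$

Let $q$ be prime to $2p|W|$. Let $W$ act on $M_0$ by the tensor product of the Weil representations for the primes dividing $q_0$, and extend this action to $\omega$ as in \ref{decomposition}. If $w$ fixes $\eta$, then by coprimality $\eta$ is represented by a $w$-fixed $x\in A[q]$. The isomorphism $\hat x:M_0\to M_\eta$ then commutes with $\omega(w)$. There are $r^{2\dim V^w}$ such $\eta$, so
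\begin{equation}\label{character}
\tr\,\omega(w)=\leg{(-1)^{n-\dim V^w}\delta(w)}{q}\,q^{\dim V^w}.
\end{equation}

For $s\in\cS$ we have $\delta(s)=4$. The intertwiners $\omega(s)$ and $P_s$ are proportional, and comparing traces gives $\omega(s)=\leg{-1}{q}P_s$. Now let $q<k$. Proposition \ref{vanishing}(b) shows that $\omega$ does not contain the trivial character if $q\equiv3\pmod4$, and does not contain a sign character if $q\equiv1\pmod 4$. Computing these multiplicities from \eqref{character} gives (b).

For (c), when all the Jacobi symbols are $1$ the first sum in (b) is $(-q)^nc_W(-1/q)$. By \eqref{sign} the second is $\chi_W(q)$. \qed

\section{The exceptional groups}\label{exceptional}

\subsection{Summary}
We prove Corollary \ref{factors}, using the line systems and group orders of \cite{Coh} as recalled in \cite[\S\S6--12]{GrGu}. In each group the $N$ reflections form one conjugacy class of involutions. Thus any nontrivial linear character is a sign character. The polynomial $\chi_W$ has the root $1$, and its roots sum to $N$.

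The lines of types $S_1$, $S_2$, $S_3$ and $U$ are spanned by vectors with coordinates in $B_2=\QQ\langle\qi,\qj\rangle$. Those of type $Q$ have coordinates in $\QQ\langle\qi,\qj+\sqrt5\,\qk\rangle$. This is the algebra $(-1,-6)_\QQ$, which is $B_3$. That Table \ref{tab1} omits no linear factor follows from \cite[Theorem 1.1]{GrGu}, so we only have to produce the listed ones.

\subsection{Types $Q$, $S_2$ and $S_3$}
Theorem \ref{main}(a) with $r=5,5,7$ gives the roots $25,25,49$ respectively. In type $Q$ the remaining root is $63-1-25=37$. The primes $2$ and $3$ are squares modulo $23$, and the primes $2$, $3$ and $5$ are squares modulo $71$. So Theorem \ref{main}(c) gives the factor $1+23t$ of $c_W$ in type $S_2$, and the factor $1+71t$ in type $S_3$.

\subsection{Type $R$}
The character of $V_\CC$ takes values in $\QQ(\sqrt5)\subseteq\QQ_{11}$, and $11\nmid|W|$. So $V_\CC$ is realized on a projective $\ZZ_{11}W$-lattice. By Lemma \ref{free}, $\chi_W(121)$ counts the points in free orbits on its reduction modulo $11$, and is therefore a nonnegative multiple of $|W|=1209600$. Lemma \ref{union}, applied to the fixed sets of the reflections, gives
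$$\chi_W(121)\leq121^3\cdot120/435<|W|.$$
Hence $121$ is a root, and the remaining root is $193$.

\subsection{The parity of $\delta(w)$}
Let $a_m(w)$ be the multiplicity of the cyclotomic polynomial $\Phi_m$ in the characteristic polynomial of $w$ on $V_\CC$. Let $\nu(w)\in\ZZ/2$ be the parity of the exponent of $2$ in $\delta(w)$. Since $a_1(w)$ and $a_2(w)$ are even,
\begin{equation}\label{nu}
\nu(w)=a_4(w)+a_8(w)+a_{16}(w)+\cdots \pmod 2.
\end{equation}
It follows that $\nu(-w)=\nu(w)$. Passing from $w$ to its $2$-part replaces $\Phi_{2^jm}$, for odd $m>1$, by an even power of $\Phi_{2^j}$. So this operation also preserves $\nu$.

\begin{lemma}\label{even}
In type $S_1$ we have $\nu(w)=0$ for all $w$.
\end{lemma}
\begin{proof}
The group $W$ contains $W(D_4)$. The product of the reflections in the lines spanned by $(1,\qi,\qj,\qk)$ and $(1,\qi,-\qj,-\qk)$ is $\qi\,\mathrm{diag}(J,J)$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. So $W$ contains the scalar matrix $\qi$, and likewise $\qj$. The subgroup $Q_8\cdot W(D_4)$ has order $768$, and therefore contains a Sylow $2$-subgroup.

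We may thus assume that $w=ug$ with $u\in Q_8$, $g\in W(D_4)$ and $g^4=1$. If $u=\pm1$, the characteristic polynomial of $w$ is a square. Otherwise the eigenvalues of $w$ are $\pm\qi\lambda$, as $\lambda$ runs over the four eigenvalues of $g$. Then $a_4(w)$ is the number of real $\lambda$, which is even, and the other terms of \eqref{nu} vanish.
\end{proof}

\subsection{Type $S_1$}
The group is solvable, so it has a sign character. The prime $3$ is a square modulo $11$ and modulo $13$. By Lemma \ref{even}, Theorem \ref{main}(c) applies with $q=11$ and with $q=13$. It remains to prove that $\chi_W(9)=0$, for the last root is then $36-1-9-13=13$. Since $3$ is not a good prime, we count points of $K=A[3]$ directly.

Four reflections with independent roots generate a group whose lines meet at angles $\pi/2$ and $\pi/3$. Orthogonality of distinct lines is transitive in $S_1$, so this group contains no $A_2\times A_1$. By the classification of such systems, recalled in \cite[\S3]{GrGu}, it has type $A_1^4$, $D_4$ or $S_1$. In each case it contains $-1$, so it fixes no nonzero point of $K$.

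Consequently the four maps $\pi_s$ define an isomorphism $T_3A\to(T_3E)^4$. By \eqref{maps} the four maps $\iota_s$ define an isomorphism $E[3]^4\to K$. The first fact shows that any set of reflections whose roots span a space of dimension $d$ fixes exactly $9^{4-d}$ points of $K$. By inclusion and exclusion, exactly $\chi_W(9)$ points are fixed by no reflection.

Let $x$ be such a point. An involution $z$ fixes $9^{\dim V^z}$ points, which must be the points fixed by $W_{V^z}$. So $z$ does not fix $x$. Nor does a product of distinct reflections $s$ and $s'$: the equation $\iota_s\pi_sx=\iota_{s'}\pi_{s'}x$ forces $\pi_sx=0$ by the second fact. A Sylow $3$-subgroup of $W$ lies in a subgroup $G(3,3,3)$, and $24$ of its $27$ elements are products of two distinct reflections. Hence the stabilizer of $x$ has order at most $3$, and its orbit has at least $2304$ points. But Lemma \ref{union} gives $\chi_W(9)\leq9^4\cdot8/44<2304$. So there is no such $x$, and $\chi_W(9)=0$.

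\subsection{Type $U$}
Here $V_\CC$ is irreducible of dimension $10$, so both $5$ and $7$ are good. Theorem \ref{main}(a) gives the roots $25$ and $49$. The group is $C_2\times\mathrm{PSU}_5(2)$ \cite{Coh}, so it has a sign character. We apply Theorem \ref{main}(b) with $q=37$. Modulo $37$, the primes $3$ and $11$ are squares, while $2$ and $5$ are not.

The exponent of $5$ in $\delta(w)$ is $a_5(w)$, and we claim that it is even. Suppose $w=yz$, with $y$ of order $5$ commuting with $z$ of order prime to $5$. A character of defect zero vanishes on every $yz^j$ \cite[\S16.4]{Ser}, so $y$ has trace zero on the fixed space of $z$. This says that $a_5(w)=a_1(w)$, which is even. Thus $\leg{\delta(w)}{37}=(-1)^{\nu(w)}$, and Theorem \ref{main}(b) and \eqref{sign} give
\begin{equation}\label{error}
\chi_W(37)=2\sum_{\nu(w)=1}\sgn(w)\,37^{\dim V^w}.
\end{equation}

If $V^w\neq0$, then $w$ lies in a maximal parabolic subgroup. Such a subgroup has type $S_1$, or is a complex reflection group defined over $\QQ(\sqrt{-3})$ \cite[\S12]{GrGu}. In the first case $\nu(w)=0$ by Lemma \ref{even}. In the second case $\delta(w)$ is a norm from $\QQ(\sqrt{-3})$, where $2$ is inert, so again $\nu(w)=0$.

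Every term of \eqref{error} therefore has $V^w=0$. The element $-1$ is a product of five reflections, so the terms for $w$ and $-w$ cancel. Hence $37$ is a root, and the remaining root is $165-1-25-37-49=53$. This proves Corollary \ref{factors}. \qed

\section{The restrictions}\label{restr}

\subsection{Reduction to the exceptional groups}
We prove Theorem \ref{restrictions}. Write $a(X)$ for the number of flats of codimension one in $X$. If $\dim X=1$ then $\chi^X=t-1$, and if $\dim X=2$ then
\begin{equation}\label{plane}
\chi^X(t)=(t-1)(t-a(X)+1).
\end{equation}
This settles the groups of rank at most $2$. Extending scalars from $\CC$ to $\HH$ does not change the lattice of flats. So for complex groups the result is the theorem of Orlik and Solomon that every $\chi^X$ has positive integer roots \cite{OrSo2}; see also \cite[Chapter 6]{OrTe}.

For $W_n(\Gamma,\Delta)$ with $\Gamma$ non-abelian, the hyperplanes are $x_i=0$ and $x_i=\gamma x_j$ with $\gamma\in\Gamma$. On a flat of dimension $d$, each coordinate is either zero or of the form $\gamma y_i$, where $y_1,\dots,y_d$ are free coordinates. The restricted hyperplanes are therefore exactly $y_i=0$ and $y_i=\gamma y_j$. This is the arrangement of the same family in rank $d$, whose polynomial is given in \cite[\S5]{GrGu}.

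By Cohen's classification only the seven exceptional groups remain. For these, the case $X=V$ is \cite[Theorem 1.1]{GrGu}. We take the numbers of flats of each type from \cite[\S\S6--12]{GrGu}.

\subsection{Flats of dimension two}
Here $a(X)$ is the number of maximal parabolic subgroups containing $W_X$. The same sections of \cite{GrGu} count these subgroups type by type:
$$\begin{array}{ll}
Q: & A_1:\ 6+16;\\
R: & A_1:\ 10+80+16;\\
S_1: & A_1^2:\ 2+8;\quad A_2:\ 3+4;\\
S_2: & A_1^2:\ 12+2+4;\quad B_2:\ 6+4;\quad A_2':\ 8+3+3;\quad A_2'':\ 3+4+6;\\
S_3: & A_2:\ 3+8+18+3;\quad W_2(Q_8,\pm1):\ 10;\\
T: & A_1^2:\ 2+4+4+2+30;\quad A_2':\ 3+3+6+20;\\
   & A_2'':\ 15+6+10;\quad G(5,5,2):\ 5+5+12;\\
U: & A_1^3:\ 2+24;\quad A_2\times A_1:\ 4+12+3+4;\\
   & A_3:\ 1+8+1+8;\quad G(3,3,3):\ 3+3+8.
\end{array}$$
The one missing case is $A_1^2$ in $S_3$, which is a single orbit. The maximal parabolic subgroups containing it have types $W_3(Q_8,\pm1)$, $A_3$ and $A_2\times A_1$. Counting pairs gives
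$$a(X)=(180\cdot24+17280\cdot3+11520\cdot3)/2160=42.$$
Now \eqref{plane} gives the entries of Table \ref{tab2} with two integers $b_i$.

\subsection{Flats of dimension three in type $U$}
For $\dim X=3$ write $\chi^X=(t-1)(t^2-(a(X)-1)t+b)$. Let $l(X)$ be the number of one-dimensional flats in $X$. For such a flat $Y$, the value $\mu(X,Y)$ is one less than the number of two-dimensional flats $Z$ with $Y\subseteq Z\subseteq X$. Comparing coefficients of $t$ gives
\begin{equation}\label{space}
b=\sum_{Z\subseteq X,\ \dim Z=2}a(Z)-l(X)-a(X)+1.
\end{equation}

The parabolic subgroups of types $A_2$ and $A_1^2$ each form a single class, of sizes $3520$ and $2970$. The table below gives the number of parabolic subgroups of each type of rank $3$ or $4$, and the numbers of parabolic subgroups $A_2$ and $A_1^2$ inside each one. Counting pairs gives the last two columns.
$$\begin{array}{l r r r r r}
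\hline
\text{Type} & \text{Number} & A_2\text{'s} & A_1^2\text{'s} & \text{Over an }A_2 & \text{Over an }A_1^2\\
\hline
A_3 & 23760 & 4 & 3 & 27 & 24\\
G(3,3,3) & 3520 & 12 & 0 & 12 & 0\\
A_2\times A_1 & 31680 & 1 & 3 & 9 & 32\\
A_1^3 & 2970 & 0 & 3 & 0 & 3\\
\hline
S_1 & 165 & 192 & 54 & 9 & 3\\
G(3,3,4) & 7040 & 42 & 27 & 84 & 64\\
A_4 & 38016 & 10 & 15 & 108 & 192\\
G(3,3,3)\times A_1 & 10560 & 12 & 9 & 36 & 32\\
A_3\times A_1 & 23760 & 4 & 9 & 27 & 72\\
\hline
\end{array}$$

For type $A_2$ we obtain $a(X)=48$ and $l(X)=264$, so \eqref{space} gives
$$b=27\cdot18+12\cdot14+9\cdot23-264-47=550=22\cdot25.$$
For type $A_1^2$ we obtain $a(X)=59$ and $l(X)=363$, so
$$b=24\cdot18+32\cdot23+3\cdot26-363-58=825=25\cdot33.$$
Since $22+25=47$ and $25+33=58$, both quadratics factor as claimed.

\subsection{Hyperplanes in ranks four and five}
The $N$ reflecting hyperplanes $H$ form a single orbit, so \eqref{sum} gives
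$$N\chi^H(t)=t^n-\chi_W(t)-\sum_{\dim X\leq n-2}\chi^X(t).$$
Every term on the right is now known. The numbers of one-dimensional flats in types $S_1$, $S_2$, $S_3$, $T$ and $U$ are $244$, $1588$, $31540$, $22324$ and $79541$. Substituting, we find that $\chi^H(t)/(t-1)$ is
$$\begin{array}{ll}
t^2-18t+81=(t-9)^2 & \text{in type }S_1,\\
t^2-36t+323=(t-17)(t-19) & \text{in type }S_2,\\
t^2-90t+2009=(t-41)(t-49) & \text{in types }S_3\text{ and }T,\\
t^3-99t^2+3219t-34225=(t-25)(t-37)^2 & \text{in type }U.
\end{array}$$
This completes Table \ref{tab2} and the proof of Theorem \ref{restrictions}. \qed

\end{document}
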